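\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=1.3in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\cF}{\mathcal F}
\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\eps}{\epsilon}
\newcommand{\nm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\id}{id}

\title{Conically singular Cayley submanifolds:\\ Deformations via cylindrical ends}
\author{Claude}
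\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Englebert's structure theorem for the moduli space of conically singular Cayley submanifolds. The singular points, their cones and the ambient $\Spin(7)$-structure, which may have torsion, are all allowed to vary. The same proof covers asymptotically conical Cayley submanifolds.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Cayley submanifolds were introduced by Harvey and Lawson \cite{HL}. McLean \cite{McL} showed that their deformations are governed by a twisted Dirac operator, and Ohst \cite{Ohs} extended this to asymptotically cylindrical Cayleys. The deformation theory of calibrated submanifolds with conical singularities began with the work of Joyce on special Lagrangians \cite{JoyI,JoyII}. It was carried over to coassociatives by Lotay \cite{Lot}, to Cayleys in torsion-free $\Spin(7)$-manifolds by Moore \cite{Moo}, and to associatives by Bera \cite{Ber}.

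Motivated by the construction of Cayley fibrations, Englebert \cite{Eng} allowed the singular points and their cones to move, and the $\Spin(7)$-structure to vary in a family with torsion. His main result \cite[Thm.~4.32]{Eng} says that the moduli space is locally the zero set of a smooth Fredholm map between weighted Sobolev spaces, and hence of a finite-dimensional Kuranishi map. The proof treats compact, asymptotically conical and conically singular Cayleys in turn. Each time it estimates all derivatives of the quadratic remainder of the deformation operator, and then examines the dependence on the parameters.

We reprove this result as Theorem \ref{structure}, for the three cases at once and without estimating the remainder in any weighted norm. Two observations make this possible. First, the Cayley condition is conformally invariant. Since torsion is permitted, we can rescale the Cayley form so that every conical end becomes cylindrical, and absorb the motion of the points and cones into the Cayley form as well. This leaves a fixed submanifold and a parameter $f$ in the coefficients of the equation. Second, the deformation operator then factorises as
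\[
F(v,f)=e^{-\beta t}a(f)+H(v,\nabla v,f)\cdot(v,\nabla v),
\]
where $a$ and $H$ have bounded derivatives. The nonlinear factors only have to be smooth in an unweighted Banach algebra. That algebra contains the constants, so $f$ is just one more argument of $H$, and the weighted spaces are modules over it. Smoothness of $F$ follows in a few lines.

We also settle a point which is left implicit in \cite{Eng}. The moduli space is defined by a pointwise bound $O(r^\mu)$, and such a bound does not put a section in the Sobolev space of weight $\mu$. One absorption argument improves the rate uniformly for all nearby Cayleys, and it shows at the same time that the natural topologies on the moduli space agree.

The tools are classical. Comparing cones with cylinders is the basis of the linear theory \cite{LM,Loc}, and Khan \cite{Kha} applies the same rescaling to asymptotically conical $G_2$-structures. Smoothness of superposition operators goes back at least to Palais \cite{Pal}, uniformly local Sobolev spaces to Kato \cite{Kat}, and truncated exponential weights to Agmon \cite{Agm}. For special Lagrangians, Joyce improved the rate in \cite[\S5.3]{JoyI} and compared the topologies in \cite[Prop.~5.5]{JoyII}. The dimension count in Proposition \ref{planes} also appears in \cite[\S3.1]{Eng}. The closest general treatment of the nonlinear analysis that we know is by Gutwein and Langlais \cite{GL}, who prove differentiability lemmas for bundle maps with dilation-invariant ends and apply them to harmonic maps. No result of \cite{Eng} is used below. We rely on three facts about Cayley planes and on linear elliptic theory, all stated in Section \ref{prelim}.

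\subsubsection*{Notation}
We write $A\lesssim B$ if $A\le KB$ for a constant $K$ which does not depend on the point, the section or the parameter under consideration. For a section $v$ we put $jv=(v,\nabla v)$ and $|jv|=|v|+|\nabla v|$. The space $C^m$ consists of the sections whose derivatives up to order $m$ are continuous and bounded.

\section{Preliminaries}\label{prelim}

\subsection{Geometry of Cayley submanifolds}

A \textbf{Cayley form} on an $8$-dimensional vector space $V$ is a $4$-form $\Phi$ isomorphic to the standard $\Spin(7)$-invariant form $\Phi_0$ on $\R^8$. It determines a metric $g_\Phi$ and a $4$-form $\tau_\Phi$ with values in $\Lambda^2_7V^*\subset\Lambda^2V^*$, the quadruple cross product. Both are natural under linear isomorphisms, so they depend smoothly on $\Phi$. A $4$-plane is \textbf{Cayley} if $\Phi$ restricts to a unit volume form on it. We use the following facts from \cite[Ch.~IV, \S1]{HL}.
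\begin{itemize}
\item[(C1)] A $4$-plane is Cayley exactly when $\tau_\Phi$ vanishes on it.
\item[(C2)] Three independent vectors lie in exactly one Cayley plane.
\item[(C3)] The Cayley planes form a single $\Spin(7)$-orbit, which has codimension $4$ in the Grassmannian of $4$-planes.
\end{itemize}
For $c>0$ we have $g_{c^4\Phi}=c^2g_\Phi$, so $\Phi$ and $c^4\Phi$ have the same Cayley planes.

A \textbf{$\Spin(7)$-structure} on an $8$-manifold is a smooth field of Cayley forms, not necessarily closed. A submanifold $N$ is \textbf{Cayley} if its tangent planes are. For a Cayley plane $\xi$, let $E_\xi\subset\Lambda^2V^*$ be the span of the elements $\tau_\Phi(n,e_2,e_3,e_4)$ with $n\in V$ and $e_2,e_3,e_4\in\xi$. Equivalently, it is spanned by the cross products of vectors in $\xi$ with vectors in $\xi^\perp$. These spaces form a bundle $E$ over $N$.

Since $\tau$ vanishes on $N$, the first variation of $\tau|_N$ along a section $v$ of the normal bundle $\nu(N)$ involves no choices. Its $E$-component, divided by the volume form, is the \textbf{linearised deformation operator} $Dv$. In the torsion-free case this is McLean's Dirac operator. We will not need a formula for it.

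\subsection{Moduli spaces of conical Cayley submanifolds}

Let $\{\Phi_s\}_{s\in\cS}$ be a smooth finite-dimensional family of $\Spin(7)$-structures on a manifold $M$. All cones $C\subset\R^8\setminus0$ have compact embedded links $L=C\cap S^7$, and $r=|x|$.

\begin{dfn}\label{cs}
Fix disjoint charts centred at points $z_1,\dots,z_l\in M$. A \textbf{configuration} $f$ consists of $s\in\cS$, points $z_i'$ near $z_i$, and cones $C_i'$ which are Cayley for the constant forms $\Phi_s(z_i')$. Let $\mu\in(1,2)^l$. A compact subset of $M$ is \textbf{conically singular} with rate $\mu$ and configuration $f$ if it is an embedded submanifold away from the $z_i'$, and a punctured neighbourhood of each $z_i'$ in it has a parametrisation
\begin{equation}\label{end}
C_i'\ni x\longmapsto z_i'+x+u(x),\qquad |\nabla^mu|\lesssim r^{\mu_i-m}\quad\text{for all }m\ge0 .
\end{equation}
\end{dfn}

After reparametrising we may take $u$ normal to the cone, as in the proof of Lemma \ref{graphs}. A change of chart is affine up to an error of order $r^2$, so the charts do not matter. This is therefore the class of submanifolds studied in \cite{Eng}. The case $l=0$ gives compact submanifolds.

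\begin{dfn}\label{ac}
Let $M=\R^8$ and $\eta<\mu<1$. Suppose that $|\nabla^m\partial_s^n(\Phi_s-\Phi_0)|\lesssim r^{\eta-1-m}$ at infinity for all $m,n\ge0$. A \textbf{configuration} now consists of $s\in\cS$ and a $\Phi_0$-Cayley cone. A properly embedded submanifold is \textbf{asymptotically conical} with rate $\mu$ and this configuration if, outside a compact set, it has a parametrisation \eqref{end} with $z'=0$.
\end{dfn}

In either setting, fix a Cayley submanifold $N$ of rate $\mu$, with configuration $f_0$ and cones $C_i$. Let $\cF\ni f_0$ be a \textbf{smooth family of configurations}, that is, a finite-dimensional manifold on which $s$, the points and the links depend smoothly.

The main example is the space of all configurations near $f_0$. It is assumed in \cite{Eng} that the moduli space $\cM^{G_2}(L_i)$ of associative deformations of each link is smooth. Choose a $\Spin(7)$-frame for $\Phi_s(z)$ which is smooth in $s$ and in $z\in U_i$, where $U_i$ is a neighbourhood of $z_i$. This identifies the space of all configurations locally with the manifold $\cS\times\prod_i\bigl(U_i\times\cM^{G_2}(L_i)\bigr)$.

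\begin{dfn}\label{moduli}
The \textbf{moduli space} $\cM^\mu(N,\cF)$ consists of the pairs $(N',f)$, where $f\in\cF$ and $N'$ is a $\Phi_{s(f)}$-Cayley of rate $\mu$ and configuration $f$ which is isotopic to $N$. It carries the \textbf{scale-invariant $C^1$-topology}. In this topology $(N_n,f_n)\to(N',f)$ means that $f_n\to f$, and that there are diffeomorphisms $\theta_n$ from the smooth part of $N'$ to that of $N_n$ which converge to the inclusion in $C^1_{\rm loc}$ and satisfy on each end
\[
\sup\bigl(r^{-1}|w_n|+|\nabla w_n|\bigr)\to0,\qquad w_n(x)=\theta_n(z(f)+x)-z(f_n)-x .
\]
\end{dfn}

No topology is specified in \cite{Eng} for the noncompact cases. Corollary \ref{topologies} shows that the weighted $C^m$- and Sobolev topologies agree with this one.

Let $\rho$ be a positive function on the complement of the singular points which equals $r$ on the ends. The \textbf{weighted spaces} $L^p_{k,\mu}$ on $N$ are defined by the norms
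\[
\nm v_{L^p_{k,\mu}}^p=\sum_{m\le k}\int_N|\rho^{m-\mu}\nabla^mv|^p\,\rho^{-4}\,{\rm dvol},
\]
and $v\in C^\infty_\mu$ means that each $\rho^{m-\mu}\nabla^mv$ is bounded. The rate $\mu$ is \textbf{critical} if, for some $i$, the operator $D$ of the cone $C_i$ annihilates a nonzero complex normal field which is homogeneous of a degree with real part $\mu_i$.

\subsection{Analysis on manifolds with ends}

Consider a manifold with finitely many cylindrical ends $[T,\infty)\times L$, where $L$ is compact and $t$ is the first coordinate. Metrics, bundles and connections are translation-invariant on the ends. A rate $\delta$ has one component for each end, and $e^{\delta t}$ is extended to a positive smooth function. We give $e^{-\delta t}L^p_k$ the norm $\nm{e^{\delta t}v}_{L^p_k}$, and similarly for $e^{-\delta t}C^m$.

Let $a$ be a section, or a fibre-preserving map defined on a disc bundle, which may depend on a parameter $f$. We call $a$ \textbf{tame} if it is smooth and each of its derivatives in the base, fibre and parameter directions is bounded, including that of order zero. We write $a=O(e^{-\delta t})$ if $e^{\delta t}a$ is tame. Thus this symbol always includes all derivatives.

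\begin{thm}[Lockhart--McOwen \cite{LM}]\label{LM}
Let $D$ be a first order elliptic operator. Suppose that on each end its coefficients differ by $O(e^{-\beta t})$, for some $\beta>0$, from those of a translation-invariant elliptic operator $D_\infty$. Suppose that on no end does $D_\infty$ annihilate a section $e^{-\zeta t}w$ with $w\ne0$ translation-invariant and $\operatorname{Re}\zeta=\delta$. Let $1<p<\infty$ and $k\ge0$.
\begin{itemize}
\item[(a)] On $\R\times L$ the map $D_\infty:e^{-\delta t}L^p_{k+1}\to e^{-\delta t}L^p_k$ is an isomorphism.
\item[(b)] The map $D:e^{-\delta t}L^p_{k+1}\to e^{-\delta t}L^p_k$ is Fredholm.
\item[(c)] If $v\in e^{-\delta t}L^p_1$ and $Dv\in e^{-\delta t}L^p_k$, then $v\in e^{-\delta t}L^p_{k+1}$.
\end{itemize}
\end{thm}

We also use the interior estimates \cite{DN,ADN} for a first order elliptic system $P$ on balls $B'\Subset B$. If $P$ has smooth coefficients and $w\in C^1$ has compact support, then $\nm w_{L^p_1}\lesssim\nm{Pw}_{L^p}+\nm w_{L^p}$. If $P$ has coefficients in $C^{m-1,\alpha}$ and $w\in C^{m,\alpha}$, then
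\[
\nm w_{C^{m,\alpha}(B')}\lesssim\nm{Pw}_{C^{m-1,\alpha}(B)}+\nm w_{C^0(B)}.
\]
The constants depend on $P$ only through its ellipticity and bounds on its coefficients.

\section{Almost Cayley submanifolds}

\subsection{Almost Cayley planes}

Let $\xi$ be a Cayley plane in $(V,\Phi)$, and let $\pi_\xi:\Lambda^2V^*\to E_\xi$ be the $g_\Phi$-orthogonal projection.

\begin{prop}[Detects Cayleys]\label{planes}
\leavevmode
\begin{itemize}
\item[(a)] For independent $e_2,e_3,e_4\in\xi$, the map $n\mapsto\tau_\Phi(n,e_2,e_3,e_4)$ induces an isomorphism $V/\xi\to E_\xi$.
\item[(b)] There is a universal $\eps_0>0$ with the following property. If a Cayley form $\Phi'$ and a $4$-plane $\xi'$ are $\eps_0$-close to $\Phi$ and $\xi$ with respect to $g_\Phi$, then $\xi'$ is $\Phi'$-Cayley exactly when $\pi_\xi\tau_{\Phi'}$ vanishes on $\xi'$.
\end{itemize}
\end{prop}

\begin{proof}
Complete $e_2,e_3,e_4$ to a basis of $\xi$. For $A\in\Hom(\xi,\xi^\perp)$ put
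\[
Q(\Phi',A)=\tau_{\Phi'}(e_1+Ae_1,\dots,e_4+Ae_4).
\]
By (C1) and (C3), $Q^{-1}(0)$ is a submanifold of codimension $4$, and so is its slice $\Phi'=\Phi$. Hence $\partial_AQ(\Phi,0)$ has rank at most $4$. Evaluating it on maps of rank one shows that its image is $E_\xi$. The map in (a) is injective by (C1) and (C2), so $\dim E_\xi=4$ and (a) follows.

Thus $\pi_\xi Q$ is a submersion at $(\Phi,0)$. Near this point its zero set is a submanifold of codimension $4$ which contains $Q^{-1}(0)$, so the two coincide. Finally $\eps_0$ is universal, because all pairs $(\Phi,\xi)$ are isomorphic by (C3).
\end{proof}

\subsection{From cones to cylinders}

Let $X$ be $M\setminus\{z_1,\dots,z_l\}$ in the conically singular case and $\R^8$ in the asymptotically conical case. From now on $N$ denotes its smooth part $N\cap X$, and we drop the index $i$ of the end. We take $\cF$ to be a ball around $f_0=0$, which we shrink whenever necessary.

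Choose a metric $g$ on $M$ which is Euclidean on the ends of $X$, and put $h=\rho^{-2}g$. Set
\begin{align*}
t&=-\log r,&\delta&=\mu-1,&\gamma&=1&&\text{(conically singular case)},\\
t&=\log r,&\delta&=1-\mu,&\gamma&=1-\eta&&\text{(asymptotically conical case)}.
\end{align*}
In both cases $0<\delta<\gamma$, and $h$ is the product metric on ends $[T,\infty)\times S^7$. Dilations become translations, the cone $C$ becomes $\R\times L$, and the bound in \eqref{end} becomes $u=O(e^{-\delta t})$. All estimates from now on refer to the cylindrical metric.

\begin{prop}\label{cylinder}
There are diffeomorphisms $\Psi_f$ from $X$ onto the complement of the singular points of $f$, smooth in $f$ and with $\Psi_0=\id$, such that the $\Spin(7)$-structures $\phi_f=\rho^{-4}\Psi_f^*\Phi_{s(f)}$ have the following properties.
\begin{itemize}
\item[(a)] On each end $\phi_f=\phi_f^\infty+O(e^{-\gamma t})$, where $\phi^\infty_f$ is a smooth family of translation-invariant $\Spin(7)$-structures for all of which $C$ is Cayley.
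\item[(b)] Taking preimages under $\Psi_f$ identifies $\cM^\mu(N,\cF)$ with the space of pairs $(N',f)$, where $N'\subset X$ is $\phi_f$-Cayley, isotopic to $N$, and has ends of the form $x+O(e^{-\delta t})$, $x\in C$. The topology becomes that of uniform $C^1$-convergence with respect to $h$.
\end{itemize}
\end{prop}

\begin{proof}
By isotopy extension there is a smooth family of diffeomorphisms $\psi_f$ of $S^7$, with $\psi_0=\id$, taking $L$ to the link of $f$. Extend $\psi_f$ to $\R^8$ homogeneously of degree one. Let $\chi$ be a cut-off function supported on the end and equal to $1$ for large $t$, and put
\[
\Psi_f(x)=x+\chi(x)\bigl(z(f)+\psi_f(x)-x\bigr),
\]
where $z(f)=0$ in the asymptotically conical case. The second term has Lipschitz constant $\lesssim|f|$, so $\Psi_f$ is a diffeomorphism as claimed.

Let $\Omega_f$ be the constant form $\Phi_{s(f)}(z(f))$, or $\Phi_0$ in the asymptotically conical case. The coefficients of $\Phi_{s(f)}(z(f)+x)-\Omega_f$ are $O(e^{-\gamma t})$, by Taylor's theorem or by Definition \ref{ac} respectively. As $\psi_f$ commutes with translations in $t$, part (a) holds with $\phi_f^\infty=r^{-4}\psi_f^*\Omega_f$.

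For the same reason $\psi_f$ and its inverse have bounded derivatives of all orders. So they preserve both the decay condition and uniform $C^1$-convergence. Together with the conformal invariance of the Cayley condition, this gives (b).
\end{proof}

\subsection{The deformation operator}

Each end of $N$ is the graph $x+u_0(x)$ of a section $u_0=O(e^{-\delta t})$ of $\nu(C)$, and we use this to identify it with an end of $C$. Represent the normal bundle of $N$ by a complement $\nu$ of $TN$ which equals $\nu(C)$ on the ends. Give $N$ and $\nu$ metrics and a connection which on the ends are those induced by $h$ on $C$ and $\nu(C)$.

Let $\exp:\nu\to X$ be the exponential map of $g$, and let $\exp_\infty(x,u)=x+u$ be the translation-invariant tubular neighbourhood of $C$. On the ends we have
\begin{equation}\label{exp}
\exp(x,v)=\exp_\infty(x,u_0(x)+v).
\end{equation}
Hence $\exp$ maps a disc bundle of small constant radius diffeomorphically onto a uniform neighbourhood of $N$, and both $\exp$ and its inverse have bounded derivatives of all orders. We write $N_v$ for the image of a small section $v$.

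\begin{lem}\label{graphs}
Let $v$ be a smooth section of $\nu$ with small $C^1$-norm.
\begin{itemize}
\item[(a)] If $v$ is tame, a sequence of submanifolds converges to $N_v$ uniformly in $C^1$ exactly when its terms are eventually of the form $N_{v_n}$ with $\nm{v_n-v}_{C^1}\to0$.
\item[(b)] The ends of $N_v$ have parametrisations $x+O(e^{-\delta t})$, $x\in C$, exactly when $v=O(e^{-\delta t})$.
\end{itemize}
\end{lem}

\begin{proof}
In both parts the condition on the sections is clearly sufficient. Conversely, write the converging parametrisations as $\exp\circ\,w_n$ with $w_n:N\to\nu$, and let $b_n:N\to N$ be the base point of $w_n$. Then $b_n\to\id$ uniformly in $C^1$. So $b_n$ is eventually a diffeomorphism, and the sections $v_n=w_n\circ b_n^{-1}$ converge to $v$ in $C^1$.

For (b), write the given parametrisation as $\exp_\infty\circ\,w$. Its base point map is $b=\id+O(e^{-\delta t})$, so $b^{-1}$ exists for large $t$ and has the same form. Thus $u_0+v=w\circ b^{-1}=O(e^{-\delta t})$.
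\end{proof}

The connection identifies the tangent space of $\nu$ at $(x,v)$ with $T_xN\oplus\nu_x$. Under this identification $\exp^*\phi_f$ becomes a Cayley form $\hat\phi_f(x,v)$ on $T_xN\oplus\nu_x$, and the tangent plane of $N_v$ becomes the graph of $\nabla v$. Let $\pi_x$ be the projection onto $E_x$ given by the Cayley plane $T_xN$ of $\hat\phi_0(x,0)$, and let $e_1,\dots,e_4$ be a basis of $T_xN$ on which $\hat\phi_0(x,0)$ equals $1$. For small $v\in\nu_x$ and $A\in\Hom(T_xN,\nu_x)$ put
\[
G_f(v,A)=\pi_x\,\tau_{\hat\phi_f(x,v)}(e_1+Ae_1,\dots,e_4+Ae_4).
\]
The \textbf{deformation operator} is
\[
F(v,f)=G_f(jv).
\]
The same construction for $C$, $\exp_\infty$ and $\phi_f^\infty$ gives translation-invariant objects $\hat\phi^\infty_f$, $E^\infty$ and $G_f^\infty$. By Proposition \ref{cylinder}(a),
\begin{equation}\label{conezero}
G_f^\infty(0)=0\qquad\text{for all }f.
\end{equation}
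The bundle $E$ converges to $E^\infty$, and we identify the two for large $t$ by orthogonal projection. Let $D$ and $D_\infty$ be the linearisations of $G_0(jv)$ and $G_0^\infty(jv)$ at $v=0$.

\begin{prop}\label{operator}
\leavevmode
\begin{itemize}
\item[(a)] The map $G$ is tame. If $u_0=O(e^{-\beta t})$ with $\delta\le\beta\le\gamma$, then $G_f=G_f^\infty+O(e^{-\beta t})$. In particular $G_f(0)=O(e^{-\beta t})$.
\item[(b)] If $\nm v_{C^1}$ and $|f|$ are small, then $N_v$ is $\phi_f$-Cayley exactly when $F(v,f)=0$.
\item[(c)] The operators $D$ and $D_\infty$ are elliptic, and their coefficients differ by $O(e^{-\delta t})$.
\end{itemize}
\end{prop}

\begin{proof}
Proposition \ref{cylinder}(a) and \eqref{exp} give $\hat\phi_f=\hat\phi_f^\infty+O(e^{-\beta t})$. Since $\tau_\Phi$ and $\pi_\xi$ depend smoothly on $(\Phi,\xi)$, part (a) follows. We have $|\hat\phi_f(x,v)-\hat\phi_0(x,0)|\lesssim|v|+|f|$, so (b) follows from Proposition \ref{planes}(b). The symbol of $D$ at the first covector of the basis dual to $e_1,\dots,e_4$ is the isomorphism of Proposition \ref{planes}(a), and every nonzero covector arises in this way. The same holds for $D_\infty$. The rest of (c) is (a) with $\beta=\delta$.
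\end{proof}

It remains to translate the function spaces. The conformal change multiplies the length of vectors by $\rho^{-1}$ and the volume form of $N$ by $\rho^{-4}$. Multiplication of two-forms by $\rho^{-2}$ identifies the original bundle $E$ isometrically with the present one. Since $\rho^{\mu-1}=e^{-\delta t}$ on the ends, we have, with equivalent norms,
\begin{equation}\label{dictionary}
L^p_{k,\mu}(\nu)=e^{-\delta t}L^p_k(\nu),\qquad L^p_{k,\mu-1}(E)=e^{-\delta t}L^p_k(E),
\end{equation}
and $v\in C^\infty_\mu(\nu)$ means $v=O(e^{-\delta t})$. Under these identifications $D$ and $D_\infty$ are the linearised deformation operators of $N$ and $C$, because these involve no choices. In particular $\delta$ satisfies the hypothesis of Theorem \ref{LM} exactly when $\mu$ is not critical.

\section{Deformation theory of Cayley submanifolds}

Throughout this section $\mu$ is not critical, $4<p<\infty$ and $k\ge1$.

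\subsection{Regularity and decay}

Consider the set of solutions
\[
Z_\eps=\{(v,f):\ v\in e^{-\delta t}C^1(\nu),\ \nm v_{C^1}<\eps,\ |f|<\eps,\ F(v,f)=0\}.
\]
Only the unweighted norm of $v$ is required to be small.

\begin{prop}[Regularity]\label{regularity}
For small $\eps$, the sections $v$ with $(v,f)\in Z_\eps$ are smooth, and they form a bounded subset of $C^m$ for every $m$.
\end{prop}

\begin{proof}
This is the usual argument by difference quotients. Cover $N$ by trivialising coordinate balls, finitely many up to translation. In such a ball let $w$ be a difference quotient of $v$ with step $\ell$. Subtracting the equations at the two points gives a linear system $a\cdot\partial w=b$. Here $a$ is an average of $\partial_AG$, and $b$ is an affine function of $w$ whose coefficients are averages of the other first derivatives of $G$. So $w$ and $b$ are bounded, and $|a-a_0|\lesssim\eps+|\ell|$, where $a_0$ is the leading coefficient of $D$.

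For a cut-off function $\chi$, the $L^8$ estimate for $a_0\cdot\partial$ gives
\[
\nm{\chi w}_{L^8_1}\lesssim(\eps+|\ell|)\nm{\chi w}_{L^8_1}+1 .
\]
For small $\eps$ and $\ell$ the first term can be absorbed. Hence $v$ is bounded in $L^8_2\subset C^{1,1/2}$ on a smaller ball. If $v$ is bounded in $C^{m,1/2}$, then $a$ and $b$ are bounded in $C^{m-1,1/2}$. The Schauder estimate then bounds $w$ in $C^{m,1/2}$ independently of $\ell$, so $v$ is bounded in $C^{m+1,1/2}$.
\end{proof}

\begin{prop}[Decay]\label{decay}
There are $\beta\in(\delta,\gamma)$ and $\eps>0$ such that $u_0=O(e^{-\beta t})$, and the sections $v$ with $(v,f)\in Z_\eps$ form a bounded subset of $e^{-\beta t}C^m$ for every $m$.
\end{prop}

\begin{proof}
By Proposition \ref{regularity} it suffices to work on one end, where $N_v$ is the graph of $u=u_0+v$ over $C$. This graph is $\phi_f$-Cayley and $\phi_f-\phi_f^\infty=O(e^{-\gamma t})$, so $|G_f^\infty(ju)|\lesssim e^{-\gamma t}$. By \eqref{conezero} and Taylor's theorem,
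\[
|G^\infty_f(ju)-D_\infty u|\lesssim(|ju|+|f|)\,|ju| .
\]
Given $0<\sigma<\min(1,\gamma-\delta)$, we can therefore choose $T$ large and $\eps$ small so that
\begin{equation}\label{inequality}
|D_\infty u|\le\sigma|ju|+Ke^{-\gamma t}\qquad\text{for }t\ge T.
\end{equation}

Let $\chi(t)$ be a cut-off function which is $0$ for $t\le T$ and $1$ for $t\ge T+1$. For $R>T$ put
\[
w=\chi\,m_R\,u,\qquad m_R=e^{\sigma\min(t,\,2R-t)}.
\]
Since $|ju|$ decays at rate $\delta$ and $m_R$ decays exponentially, $w$ lies in $e^{-\delta t}L^2_1(\R\times L)$. We have $|dm_R|\le\sigma m_R$ and $m_R\le e^{\sigma t}$, and $ju$ is bounded on $[T,T+1]\times L$. So \eqref{inequality} gives
\[
|D_\infty w|\le K_0\,\sigma\,|jw|+K_1e^{(\sigma-\gamma)t}\qquad\text{for }t\ge T.
\]
Here $K_0$ depends only on $D_\infty$, and $K_1$ is independent of $R$ and $(v,f)$. As $\delta+\sigma<\gamma$, Theorem \ref{LM}(a) yields
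\[
\nm{e^{\delta t}jw}_{L^2}\le K_2\nm{e^{\delta t}D_\infty w}_{L^2}\le K_0K_2\,\sigma\,\nm{e^{\delta t}jw}_{L^2}+K_3,
\]
where $K_2$ depends only on $D_\infty$ and $\delta$. Fix $\sigma$ so that $K_0K_2\sigma\le\frac12$, absorb the first term, and let $R\to\infty$. We obtain $\nm{e^{(\delta+\sigma)t}\chi u}_{L^2}\le2K_3$.

On each slab $[a,a+1]\times L$, Sobolev embedding and interpolation give
\[
\nm u_{C^m}\lesssim\nm u_{L^2_{m+3}}\lesssim\nm u_{L^2}^{1-\theta}\,\nm u_{L^2_n}^{\theta}\lesssim e^{-(1-\theta)(\delta+\sigma)a},\qquad\theta=\tfrac{m+3}{n},
\]
where Proposition \ref{regularity} bounds the $L^2_n$-norm. Taking $n$ large shows that $u$ is bounded in $e^{-\beta t}C^m$ for $\beta=\delta+\sigma/2$ and every $m$. The solution $(0,0)\in Z_\eps$ gives the claim about $u_0$, and the claim about $v=u-u_0$ follows.
\end{proof}

\begin{cor}\label{topologies}
The norms of $C^1$, of $e^{-\delta t}L^p_{k+1}$ and of $e^{-\delta t}C^m$ for $m\ge1$ are all finite on $Z_\eps$, and they induce the same topology on it.
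\end{cor}

\begin{proof}
Each of the weighted norms dominates the $C^1$-norm. Conversely, by Proposition \ref{decay} and the Arzel\`a--Ascoli theorem, $C^1$-convergence in $Z_\eps$ implies smooth convergence on compact sets. Since $\beta>\delta$, the contribution of $\{t\ge R\}$ to each weighted norm tends to zero uniformly on $Z_\eps$ as $R\to\infty$.
\end{proof}

\subsection{Smoothness of the deformation operator}

Cut $N$ into a compact piece and the slabs $[T+n,T+n+1]\times L$. For any of our bundles, let $W$ be the Banach space of sections whose $L^p_k$-norms on these pieces are bounded, with the supremum as norm. The norm of $e^{-\delta t}L^p_k$ is equivalent to a weighted $\ell^p$-sum of the same numbers.

On each piece $L^p_k\subset C^{k-1}$, with a uniform constant. When a product or a composite is differentiated at most $k$ times, each resulting term has at most one factor carrying $k$ derivatives, and the other factors are bounded. This gives the following two facts.
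\begin{itemize}
\item[(W1)] There are continuous inclusions $e^{-\delta t}L^p_k\subset W\subset C^0$. Pointwise products define bounded bilinear maps $W\times W\to W$ and $W\times e^{-\delta t}L^p_k\to e^{-\delta t}L^p_k$.
\item[(W2)] If $H$ is a tame map on a disc bundle, then $y\mapsto H(y)$ takes $W$-bounded sets of sections of that disc bundle to $W$-bounded sets.
\end{itemize}

\begin{lem}\label{superposition}
If $H$ is tame on the disc bundle of radius $\eps$, then $y\mapsto H(y)$ is a smooth map $\{y\in W:\nm y_{C^0}<\eps\}\to W$.
\end{lem}

\begin{proof}
Denote fibre derivatives by primes. For small $w\in W$ we have
\[
H(y+w)-H(y)-H'(y)w=\int_0^1(1-\theta)\,H''(y+\theta w)(w,w)\,d\theta .
\]
By (W1) and (W2) the right-hand side has $W$-norm $\lesssim\nm w_W^2$. So the map is differentiable, and its derivative at $y$ is multiplication by $H'(y)$. Since $H'$ is again tame, smoothness follows by induction.
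\end{proof}

\begin{prop}\label{smooth}
Let $\cL_\eps$ be the open ball of radius $\eps$ in $e^{-\delta t}L^p_{k+1}(\nu)$. For small $\eps$, the map $F:\cL_\eps\times\cF\to e^{-\delta t}L^p_k(E)$ is smooth.
\end{prop}

\begin{proof}
With $\beta$ as in Proposition \ref{decay}, the fundamental theorem of calculus gives
\[
F(v,f)=e^{-\beta t}a(f)+H(jv,f)\,jv,\qquad a(f)=e^{\beta t}G_f(0),\quad H(y,f)=\int_0^1G_f'(\theta y)\,d\theta .
\]
Both $a$ and $H$ are tame by Proposition \ref{operator}(a). Regard $f$ as a constant section of a trivial bundle. Then $(v,f)\mapsto(jv,f)$ is a bounded linear map into $W$, so $a(f)$ and $H(jv,f)$ are smooth $W$-valued functions of $(v,f)$ by Lemma \ref{superposition}. They multiply $e^{-\beta t}$ and $jv$, which lie in $e^{-\delta t}L^p_k$, and (W1) finishes the proof.
\end{proof}

\subsection{The structure theorem}

We return to conical notation by means of \eqref{dictionary}.

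\begin{thm}[Structure]\label{structure}
Let $N$ be a conically singular or asymptotically conical Cayley submanifold of non-critical rate $\mu$, and let $\cF$ be a smooth family of configurations through its configuration $f_0$. Let $4<p<\infty$ and $k\ge1$. For small $\eps>0$ and a small open neighbourhood $U\subset\cF$ of $f_0$, the following hold.
\begin{itemize}
\item[(i)] The deformation operator is a $C^\infty$ map
\[
F:\{v\in L^p_{k+1,\mu}(\nu):\nm v_{L^p_{k+1,\mu}}<\eps\}\times U\longrightarrow L^p_{k,\mu-1}(E),
\]
and $F(v,f)=0$ implies $v\in C^\infty_\mu(\nu)$.
\item[(ii)] The map $(v,f)\mapsto\bigl(\,\overline{\Psi_f(N_v)},f\bigr)$ is a homeomorphism from $F^{-1}(0)$ onto an open neighbourhood of $(N,f_0)$ in $\cM^\mu(N,\cF)$.
\item[(iii)] The operator $D=\partial_vF(0,f_0)$ is Fredholm. Its kernel, the \textbf{deformation space} $\cI$, lies in $C^\infty_\mu(\nu)$. Its cokernel, the \textbf{obstruction space} $\cO$, can be represented by smooth compactly supported sections of $E$. A neighbourhood of $(N,f_0)$ in $\cM^\mu(N,\cF)$ is homeomorphic to the zero set of a smooth Kuranishi map, defined near the origin,
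\[
\kappa:\cI\oplus T_{f_0}\cF\longrightarrow\cO .
\]
\item[(iv)] If $\cO=0$, then near $(N,f_0)$ the moduli space is a smooth manifold of dimension $\ind D+\dim\cF$, and its projection to $\cF$ is a submersion.
\end{itemize}
There is also a Kuranishi map from the kernel of the full derivative $dF(0,f_0)$ to its cokernel. In particular the moduli space is a smooth manifold of the same dimension near $(N,f_0)$ whenever $dF(0,f_0)$ is surjective.
\end{thm}

\begin{proof}
Fix $\eps'$ so small that the preceding results apply to $Z_{\eps'}$. We have $e^{-\delta t}L^p_{k+1}\subset e^{-\delta t}C^1$, so $F^{-1}(0)\subset Z_{\eps'}$ when $\eps$ and $U$ are small. Part (i) is now Propositions \ref{smooth} and \ref{decay}.

For (ii), give $Z_{\eps'}$ the $C^1$-topology. Each of its points defines a point of the moduli space by Propositions \ref{cylinder}(b), \ref{operator}(b) and \ref{decay}. The isotopy to $N$ is obtained by scaling $(v,f)$ to zero. Conversely, by Lemma \ref{graphs} and Proposition \ref{operator}(b), every nearby point of the moduli space comes from a unique point of $Z_{\eps'}$, and the two notions of convergence agree. So $Z_{\eps'}$ maps homeomorphically onto an open neighbourhood of $(N,f_0)$. By Corollary \ref{topologies}, $F^{-1}(0)$ with its Sobolev topology is an open subspace of $Z_{\eps'}$.

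For (iii), Proposition \ref{operator}(c) and Theorem \ref{LM} show that $D$ is Fredholm and that $\cI\subset L^p_{m,\mu}$ for all $m$. Hence $\cI\subset C^\infty_\mu$ by Sobolev embedding. Smooth compactly supported sections are dense, so we can choose a complement $\cO$ of the image of $D$ among them. Let $\Pi$ be the projection onto that image along $\cO$, and let $Y$ be a closed complement of $\cI$. Then $\Pi D$ maps $Y$ isomorphically onto the image of $D$. By the implicit function theorem, the solutions of $\Pi F=0$ near $(0,f_0)$ are exactly the pairs $(a+y(a,f),f)$ with $a\in\cI$, for a smooth map $y$ with values in $Y$. Put
\[
\kappa(a,f)=F(a+y(a,f),f)\in\cO .
\]
Then $\kappa^{-1}(0)$ is homeomorphic to a neighbourhood of $(0,f_0)$ in $F^{-1}(0)$. If $\cO=0$, then $(a,f)$ are coordinates on this neighbourhood, which proves (iv).

Finally, $dF(0,f_0)$ is Fredholm of index $\ind D+\dim\cF$, and the same use of the implicit function theorem applies to it.
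\end{proof}

\begin{rem}
Taking $\cF$ to be the space of all configurations of a conically singular $N$ gives \cite[Thm.~4.32]{Eng}. Smaller families give the variants with fixed points or cones in \cite[Rem.~4.33]{Eng}. For asymptotically conical $N$, the families $\cS$ and $\cM^{G_2}(L)$ give the local models of \cite[Thms.~4.16 and 4.24]{Eng}. For $l=0$ we recover \cite[Thm.~4.9]{Eng} for embedded compact Cayleys. The index formulae of \cite{Eng} are separate results about the same operator $D$, and we do not reprove them.
\end{rem}

\begin{rem}
The assumption that $\mu$ is not critical is the condition for $D$ to be Fredholm in \cite[Props.~4.13 and 4.31]{Eng}, on which the Kuranishi models there depend. It is also needed for (ii). For example, let $N\subset(\R^8,\Phi_0)$ be a Cayley plane and $\mu=0$. The translates of $N$ lie in the moduli space. However, a solution $v\in L^p_{k+1,0}$ tends to zero at infinity, so it vanishes by the maximum principle for the coordinate functions on the minimal submanifold $N_v$.

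The smoothness of $F$ does hold at every rate in the asymptotically conical case with a fixed cone. There $\phi_f-\phi_0=O(e^{-\gamma t})$ and $G_0(0)=0$, so the proof of Proposition \ref{smooth} works with $\beta=\gamma$.
\end{rem}

\end{document}
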